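\documentclass[12pt,a4paper]{iopart}
\usepackage{amssymb}
\usepackage{amsfonts}

\def\<{\langle}
\def\>{\rangle}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\SG{{\mathfrak S}}
\def\CT{{\rm CT}}
\def\SP{\#{\rm P}}
\def\PSP{{\rm P}^{\#{\rm P}}}
\def\LINE{{\rm Line}}
\def\ZERO{{\rm Zero}}
\newcommand{\mat}[2]{\left[\begin{array}{#1}#2\end{array}\right]}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Complexity of the Laughlin expansion]{Hankel hyperdeterminants and the complexity of the Laughlin expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coefficients of a fixed power $\Delta^m$ of the Vandermonde
determinant in $n$ variables give the expansions of Hankel
hyperdeterminants on monomials and on Schur functions. They are also the
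amplitudes of Laughlin's wave function in the basis of occupation numbers.
We prove that for every $m\ge2$ these coefficients are $\SP$-hard to
compute, and that it is just as hard to find their signs or to estimate
their absolute values within a factor $2^{n^{1-\epsilon}}$. Hence, unless
the polynomial hierarchy collapses, their absolute values have no
combinatorial interpretation, and the occupation numbers of a Laughlin state
cannot be sampled in polynomial time with bounded relative error. Under the
same proviso, we show that the partitions occurring in the Schur expansion
of $\Delta^2$ admit no characterization at any level of the hierarchy. The
proofs combine a vertex operator with integrals of Selberg type for Jack
polynomials.
\end{abstract}

\parindent0mm

\section{Introduction}

Laughlin's wave function, proposed in 1983 to explain the fractional
quantum Hall effect \cite{Lau}, is a Gaussian times a power $\Delta^m$ of
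the Vandermonde determinant. A decade later, Dunne \cite{Dun} and Di
Francesco, Gaudin, Itzykson and Lesage \cite{DGIL} asked for its expansion
in Slater determinants, that is, for the Schur expansion of the even powers
of $\Delta$. It was conjectured in \cite{DGIL} that every partition allowed
by the dominance order, called {\it admissible}, does occur. Scharf, Thibon
and Wybourne \cite{STW} found exceptions for $\Delta^2$ in eight variables.
Luque and Thibon \cite{LT} then identified the problem with the expansion of
a Hankel hyperdeterminant.

Three questions have been pursued since: how to compute these coefficients,
what they count, and when they vanish. There are now hyperdeterminantal
expressions \cite{BBL,BLT}, recursions \cite{BR,Bal} and matrix product
representations \cite{ZM,SW}, none of which gives a polynomial time
algorithm or a positive rule. The conjecture of \cite{DGIL} becomes true
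for a $q$-analogue of $\Delta^2$ \cite{KTW}, but the zeros at $q=1$ have
remained unexplained. There are 1671 of them among the 716542 admissible
partitions in eleven variables, and their characterization is singled out as
an open problem in \cite{BBL,BLT}. Recently, Le and Weber \cite{LW} have
exhibited a vanishing admissible monomial in each even power $\Delta^m$,
$m\ge4$, completing the proof of a conjecture of \cite{MTY}.

We shall answer the three questions in the negative, under the usual
assumption that the polynomial hierarchy does not collapse. For each fixed
$m\ge2$, finding a coefficient of $\Delta^m$, or its sign, or its order of
magnitude, is as hard as computing a permanent. Its absolute value does not
count objects that can be recognized in polynomial time. For $m=2$ and for
the Laughlin state $m=3$, there is no criterion for its vanishing anywhere in
the polynomial hierarchy.

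The closest results of this kind concern the characters of the symmetric
groups. Hepler \cite{Hep} showed that they are hard to compute, and
Ikenmeyer, Pak and Panova \cite{IPP} that their vanishing is hard to decide
and that their absolute values have no combinatorial interpretation. We
borrow from these works the use of products of power sums to encode packing
problems. The unsigned question for $m=2$, whether a sequence is the sum of
two permutations, is NP-complete \cite{YHL}, but this takes no account of
cancellations. We know of no previous hardness result for the coefficients
of $\Delta^m$.

The difficulty is that $\Delta^m$ has no parameters, so that the whole
instance must be encoded in the exponent of one monomial. Our starting point
is that a long run of equal or consecutive exponents acts on the other
variables as an average over a circular ensemble. Such an average is a
rational function of the length of the run, and its value at infinity is a
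simple operator on symmetric functions. Products of these operators count
packings. The results on signs and zeros are obtained by appending
further exponents, which act as $2\times2$ matrices.

\section{Hankel hyperdeterminants and powers of the Vandermonde determinant}

\subsection{The coefficients}

Let us fix an integer $m\ge2$, and set $k=\lceil m/2\rceil$. For
$\alpha\in\Z^n$, we write
\begin{equation}
\Delta(z)=\prod_{1\le i<j\le n}(z_j-z_i)\,,\qquad
C_m(\alpha)=[z^\alpha]\,\Delta(z)^m\,.
\end{equation}
When $m=2k$, the Hankel hyperdeterminant of order $2k$ and dimension $n$ of a
sequence $(c_j)$ is \cite[section 2]{LT}
\begin{equation}
D_n^{(k)}(c)={1\over n!}\sum_\alpha C_{2k}(\alpha)\,c_{\alpha_1}\cdots c_{\alpha_n}\,.
\end{equation}
When $m=2k-1$, the function $C_m$ is antisymmetric, and
\begin{equation}\label{schur}
\Delta^{2k-2}=\sum_\lambda
C_{2k-1}(\lambda_n,\lambda_{n-1}+1,\ldots,\lambda_1+n-1)\,s_\lambda\,.
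\end{equation}
Up to a sign and a shift of the parts, (\ref{schur}) is the Schur expansion
of $D_n^{(k)}(h)$, where $h_j$ are the complete symmetric functions
\cite[section 6]{LT}. For either parity, the probability that the particles
of the planar Laughlin state occupy the orbitals
$\alpha_1\le\cdots\le\alpha_n$ is proportional to
\begin{equation}\label{prob}
C_m(\alpha)^2\,{\alpha_1!\cdots\alpha_n!\over n_0!\,n_1!\,n_2!\cdots}
\end{equation}
where $n_j$ is the multiplicity of $j$ in $\alpha$.

Clearly $|C_m(\alpha)|\le 2^{mn(n-1)/2}$, and $C_m(\alpha)=0$ unless all the
$\alpha_i$ lie between $0$ and $m(n-1)$. We can thus take $n$ as the size of
the input, and it does not matter whether $\alpha$ is written in unary or in
binary.

\subsection{The main results}

We refer to \cite{AB} for complexity classes. The class $\SP$ consists of the
functions which count objects of polynomial size recognizable in polynomial
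time. As in \cite{IPP}, membership in $\SP$ is our definition of a
combinatorial interpretation. Hardness is meant for polynomial time Turing
reductions. We shall use Valiant's theorem that counting the perfect
matchings of a bipartite graph is $\SP$-complete \cite{Val}, and Toda's
theorem that $\PSP$ contains the polynomial hierarchy \cite{Tod}.

\begin{theorem}\label{main1}
Fix $m\ge2$ and $0<\epsilon<1$. Given $\alpha\in\Z^n$, it is $\SP$-hard

{\rm(i)} to compute $C_m(\alpha)$;

{\rm(ii)} to find $\sigma=\pm1$ such that $\sigma C_m(\alpha)\ge0$;

{\rm(iii)} to approximate $|C_m(\alpha)|$ within a factor $2^{n^{1-\epsilon}}$.
\end{theorem}

Since $C_m(\alpha)$ is a signed count of $m$-tuples of permutations, it is a
difference of two functions of $\SP$, so that the three problems are no
harder than the permanent.

\begin{corollary}\label{cor}
Fix $m\ge2$. The polynomial hierarchy collapses to its third level if
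$|C_m|$ or $C_m^2$ belongs to $\SP$. It also does if some randomized
algorithm, running in time polynomial in $n$, outputs each configuration
$\alpha$ with a probability within a constant factor of its probability in
the Laughlin state.
\end{corollary}

\begin{theorem}\label{main2}
Let $m=2$ or $m=3$, and $\ZERO_m=\{\alpha:C_m(\alpha)=0\}$. Then
\begin{equation}
\PSP\subseteq{\rm NP}^{\ZERO_m}\,.
\end{equation}
In particular, $\ZERO_m$ does not belong to the polynomial hierarchy unless
the hierarchy collapses.
\end{theorem}

For $m=3$, this is the problem of deciding whether $s_\lambda$ occurs in
$\Delta^2$. Admissibility is checked in polynomial time, so that $\lambda$
may be assumed admissible. For $m=2$, it is the problem of deciding whether a
monomial occurs in the generic Hankel determinant.

\subsection{A vertex operator}

Let $\Lambda=\Q[p_1,p_2,\ldots]$ be the ring of symmetric functions of an
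alphabet $X$, and $\Lambda_d$ its component of degree $d$ (notations are as in
\cite{Mcd}). For a scalar $t$, we denote by $f[tX]$ the image of $f$ under
$p_j\mapsto tp_j$. For $Z=\{z_1,\ldots,z_n\}$, we set
$\bar Z=\{z_1^{-1},\ldots,z_n^{-1}\}$ and denote by $f[X+\bar Z]$ the image of
$f$ under $p_j\mapsto p_j+\sum_iz_i^{-j}$. Let $a_j=(-1)^je_j$, so that
\begin{equation}
A(z)=\sum_{j\ge0}a_jz^j=\exp\Bigl(-\sum_{j\ge1}{p_jz^j\over j}\Bigr)\,.
\end{equation}
We define operators $H_r:\Lambda_d\to\Lambda_{d+r}$, $r\in\Z$, by
\begin{equation}\label{defH}
H(z)f=\sum_{r}z^rH_rf=A(z)^m\,f[X+z^{-1}]\,.
\end{equation}
This is the usual free boson description of the Laughlin state
\cite{ZM,SW}. The substitution in (\ref{defH}) multiplies $A(u)$ by $1-u/z$,
that is, it sends $a_j$ to $a_j-a_{j-1}/z$. It follows by induction that
\begin{equation}\label{iter}
H(z_n)\cdots H(z_1)f=\prod_{i<j}(1-z_i/z_j)^m\;\Omega(Z)\,f[X+\bar Z]
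\end{equation}
where $\Omega(Z)=\prod_iA(z_i)^m$.

By a {\it word} we mean a sequence of integers $w=(w_1,\ldots,w_n)$, written
in unary. Its {\it degree} is $\sum w_i$, and we set
$H_w=H_{w_n}\cdots H_{w_1}$, so that the first letter acts first. For a word
of degree $0$, formula (\ref{iter}) gives
\begin{equation}\label{coef}
H_w1=C_m(\alpha)\,,\qquad \alpha_i=w_i+m(i-1)\,.
\end{equation}
For example, with $m=3$ and $w=(2,0,-2)$, we obtain successively
\begin{equation}\label{ex}
1\;\mapsto\;3a_2+3a_1^2\;\mapsto\;12a_2-15a_1^2\;\mapsto\;-15
\end{equation}
which is the coefficient of $s_{222}$ in $\Delta^2$, in agreement with the
tables of \cite{DGIL,LT}.

All our results will be derived from the hardness of an auxiliary problem in
the plane $\Lambda_2$:
\begin{quote}
$\LINE_m$: given a word $w$ of degree $2$, find a line through the origin of
$\Lambda_2$ which contains $H_w1$.
\end{quote}
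Any line is a correct answer when $H_w1=0$. If $H_w1=xa_2+ya_1^2$, one reads
from (\ref{defH}) that
\begin{equation}\label{coord}
y=H_{-2}H_w1\,,\qquad x=H_{-1}^2H_w1+(m-2)y\,.
\end{equation}
By (\ref{coef}), $x$ and $y$ are integers with $O(n^2)$ digits, $n$ being the
length of $w$, and $\LINE_m$ is solved by two evaluations of $C_m$.

\section{Runs of exponents and circular ensembles}\label{blocks}

\subsection{Blocks}

Let us set
\begin{equation}
\kappa=\lfloor m/2\rfloor\,,\qquad\gamma=1/k\,,\qquad\rho=1-m\gamma\,.
\end{equation}
Thus $\rho=-1$ when $m$ is even, and $\rho=-(k-1)/k$ when $m$ is odd. In both
cases $-1\le\rho<0$. (For $m=1$ we would have $\rho=0$, and the construction
would break down, as it must.) With
$W_r=\prod_{i\ne j}(1-z_i/z_j)^r$, the average for the circular ensemble with
$\beta=2k$ is
\begin{equation}
\E_n[F]={\CT(W_kF)\over\CT(W_k)}
\end{equation}
where $\CT$ is the constant term in $z_1,\ldots,z_n$.

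For a partition $\lambda$ with $\ell\le n$ parts, let $\phi_\lambda$ be the
monomial symmetric function of index $\lambda$ if $m$ is even, and the Schur
function $s_\lambda$ if $m$ is odd. We define two operators, called {\it
blocks},
\begin{eqnarray}
U^{(n)}_\lambda f=\E_n\left[\phi_\lambda(\bar Z)\,\Omega(Z)\,f[X+\bar Z]\right]\label{U}\\
V^{(n)}_\lambda f=\E_n\left[\phi_\lambda(Z)\,\Omega(Z)\,f[X+\bar Z]\right]\,.\label{V}
\end{eqnarray}
The first one raises the degree by $|\lambda|$, and the second one lowers it
by $|\lambda|$. For the empty partition they coincide, and we write
$\Gamma^{(n)}$.

Each block is a nonzero multiple of an operator $H_w$. To see this, let
$b_i=\kappa(n+1-2i)$ and consider the word $b+v$, where
\begin{equation}\label{labels}
v=(0,\ldots,0,\lambda_\ell,\ldots,\lambda_1)\quad\mbox{or}\quad
v=(-\lambda_1,\ldots,-\lambda_\ell,0,\ldots,0)\,.
\end{equation}
When $v=0$, the corresponding exponents in (\ref{coef}) are equal for even
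$m$, and consecutive for odd $m$. Since
$\prod_{i<j}(1-z_i/z_j)^{2\kappa}=\pm z^bW_\kappa$, formula (\ref{iter}) gives
\begin{equation}\fl
H_{b+v}f=\pm\,\CT\Bigl(z^{-v}\prod_{i<j}(1-z_i/z_j)^{m-2\kappa}\cdot
W_\kappa\,\Omega(Z)\,f[X+\bar Z]\Bigr)\,.
\end{equation}
The last three factors are symmetric in $Z$, so that the first two can be
replaced by their mean over $\SG_n$. For even $m$, we have $\kappa=k$, and
this mean is a positive multiple of $\phi_\lambda(\bar Z)$ or of
$\phi_\lambda(Z)$, according to the choice made in (\ref{labels}). For odd
$m$, we have $\kappa=k-1$, and the mean is
\begin{equation}
{1\over n!}\,\Delta(z)\det\left(z_i^{-(v_j+j-1)}\right)
\end{equation}
which equals $W_1s_\lambda(\bar Z)/n!$ or $W_1s_\lambda(Z)/n!$. In all cases,
$H_{b+v}$ is a nonzero multiple of (\ref{U}) or (\ref{V}).

The word of (\ref{ex}) is $b$ for $m=n=3$, and indeed $15=\CT(W_2)/3!$ by
Dyson's formula. Runs of equal exponents are familiar from the theory of
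rectangular Jack polynomials \cite{BBL,CJ}, and are also the tool of
\cite{LW}.

\subsection{Dependence on the length}

Let $P_\lambda$ be the Jack polynomials with parameter $\gamma$. They are
orthogonal for the scalar product
$\<p_\lambda,p_\mu\>=\delta_{\lambda\mu}z_\lambda\gamma^{\ell(\lambda)}$. We
need Macdonald's evaluation \cite[VI, (10.35)--(10.37)]{Mcd}: for
$n\ge|\lambda|,|\mu|$,
\begin{equation}\label{jack}
\E_n\left[P_\lambda(Z)P_\mu(\bar Z)\right]=\<P_\lambda,P_\mu\>
\prod_{(i,j)\in\lambda}{n+\gamma(j-1)-i+1\over n+\gamma j-i}\,.
\end{equation}
It was used by Jiang and Matsumoto \cite{JM} to show that the moments of the
circular ensembles have a Gaussian limit. Let us fix $N$ and put
\begin{equation}
Q(n)=\prod_{i,j=1}^N(n+\gamma j-i)\,.
\end{equation}
This polynomial is monic of degree $N^2$ and positive for $n\ge N$. If $f$
and $g$ have degree at most $N$, we see by expanding them on the $P_\lambda$
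that $Q(n)\E_n[f(Z)g(\bar Z)]$ agrees for $n\ge N$ with a polynomial in $n$
of degree at most $N^2$, in which the coefficient of $n^{N^2}$ is $\<f,g\>$.

Consider a block acting between two components of degree at most $N$. Only
moments of degree at most $N$ occur in (\ref{U}) and (\ref{V}), and the limit
$n\to\infty$ replaces them by scalar products in the alphabet $Z$. Now,
\begin{equation}
\Omega(Z)=\exp\Bigl(-m\sum_{j\ge1}{p_j(X)p_j(Z)\over j}\Bigr)
\end{equation}
is the reproducing kernel evaluated at $-m\gamma X=(\rho-1)X$, so that
$\<\Omega,g\>=g[(\rho-1)X]$. The adjoint $g^\perp$ of multiplication by $g$ is
given by $p_j^\perp=\gamma j\,\partial/\partial p_j$, and has the same effect
on $f[X+Z]$ whether it acts on $X$ or on $Z$. The limits of the blocks are
therefore
\begin{equation}\label{limits}\fl
U_\lambda f=\phi_\lambda[(\rho-1)X]\,f[\rho X]\,,\qquad
V_\lambda f=(\phi_\lambda^\perp f)[\rho X]\,,\qquad
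\Gamma f=f[\rho X]\,.
\end{equation}
When $m=2$, we have $\gamma=1$ and the product in (\ref{jack}) equals $1$. We
have proved the following.

\begin{lemma}\label{poly}
Between components of degree at most $N$, and for $n\ge N$, the matrix of a
block multiplied by $Q(n)$ is a polynomial in $n$ of degree at most $N^2$.
The coefficient of $n^{N^2}$ is the matrix of the corresponding operator
{\rm(\ref{limits})}. If $m=2$, the block is equal to this operator.
\end{lemma}

As a check, (\ref{jack}) gives
$\Gamma^{(n)}p_1=(1-m\gamma n/(n+\gamma-1))p_1$. This is
$H_0p_1=(1-m)p_1$ for $n=1$, and tends to $\rho p_1$.

\section{Counting perfect matchings}\label{match}

\subsection{Interpolation of lines}\label{interp}

Let $\Phi(t)$ be an unknown polynomial of degree at most $D$ with
coefficients in $\Q^2$. Suppose that, for $2D+1$ distinct rationals $t_j$, we
are given a line $\ell_j$ containing $\Phi(t_j)$. Then we can find in
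polynomial time a line containing the coefficient of $t^D$ in $\Phi$ and,
if $\Phi\ne0$, the line spanned by its lowest nonzero coefficient.

Indeed, the conditions $\Psi(t_j)\in\ell_j$ form a linear system in the
coefficients of a polynomial $\Psi$ of degree at most $D$. If it has only the
trivial solution, then $\Phi=0$ and any line will do. Otherwise, let $\Psi$
be a nonzero solution. The polynomial $\det(\Phi,\Psi)$ has degree at most
$2D$ and vanishes at all the $t_j$, so it is zero. If $\Phi\ne0$, the vectors
$\Phi$ and $\Psi$ are then proportional over $\Q(t)$. Their highest
nonzero coefficients are proportional, and so are their lowest ones. Since the
coefficient of $t^D$ in $\Phi$ is either zero or the highest nonzero one,
both lines can be read from $\Psi$.

\subsection{Packings}\label{pack}

Consider $r$ labelled items of sizes $\mu_1,\ldots,\mu_r$ and $s$ bins of
capacities $\nu_1,\ldots,\nu_s$. These are positive integers, written in
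unary, and we assume that
\begin{equation}
N:=\sum_i\mu_i=2+\sum_j\nu_j\,.
\end{equation}
For $n\ge N$ and $L\ge0$, we form the product of $R=r+L+s$ blocks
\begin{equation}
v(n,L)=V^{(n)}_{(1^{\nu_s})}\cdots V^{(n)}_{(1^{\nu_1})}\,
\bigl(\Gamma^{(n)}\bigr)^L\,U^{(n)}_{(\mu_r)}\cdots U^{(n)}_{(\mu_1)}\,1
\;\in\Lambda_2\,.
\end{equation}
It is a nonzero multiple of $H_w1$, for an explicit word $w$ of length $Rn$.
An oracle for $\LINE_m$ thus provides a line containing $v(n,L)$. By
Lemma~\ref{poly}, $Q(n)^Rv(n,L)$ is a polynomial in $n$ of degree at most
$D=RN^2$, and its coefficient of $n^D$ is the limit $v(\infty,L)$. Querying
$n=N,\ldots,N+2D$ and applying section \ref{interp}, we find a line
containing $v(\infty,L)$.

By (\ref{limits}), $v(\infty,L)=\Phi(\rho^L)$, where
\begin{equation}
\Phi(t)=V_{(1^{\nu_s})}\cdots V_{(1^{\nu_1})}
\prod_{i=1}^r\phi_{(\mu_i)}\left[t(\rho-1)\rho^{r-i}X\right]
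\end{equation}
is a polynomial in $t$ of degree at most $N$. Here $\phi_{(j)}$ is $p_j$ for
even $m$, and $h_j$ for odd $m$. As $h_j[tX]=tp_j/j+O(t^2)$, we have
\begin{equation}\fl
\Phi(t)=c\,t^rv_0+O(t^{r+1})\,,\qquad
v_0=V_{(1^{\nu_s})}\cdots V_{(1^{\nu_1})}\,p_{\mu_1}\cdots p_{\mu_r}\,,\qquad c\ne0\,.
\end{equation}
Assume that $v_0\ne0$. For even $m$, there is no remainder, and the line
found for $L=0$ is the line of $v_0$. For odd $m$, the numbers $\rho^L$,
$0\le L\le2N$, are distinct, and a second application of section
\ref{interp} gives the line of $v_0$. In both cases, this line is obtained in
polynomial time with an oracle for $\LINE_m$.

Let us now expand $v_0$. For either parity, $\phi_{(1^j)}=e_j=(-1)^ja_j$, and
$A(u)^\perp$ is the substitution $p_j\mapsto p_j-\gamma u^j$. So, up to the
sign $(-1)^j$, the operator $V_{(1^j)}$ acts on a product of power sums by
deleting in all possible ways a set of factors of total degree $j$. Each
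deleted factor contributes $-\gamma$, and each remaining one is multiplied by
$\rho$. Call {\it packing} a map $\pi:\{1,\ldots,r\}\to\{0,1,\ldots,s\}$ such
that the items sent to $j$ have total size $\nu_j$ for all $j\ge1$. The items
sent to $0$ are {\it left over}, and have total size $2$. Then
\begin{equation}\label{v0}\fl
v_0=\pm\sum_\pi\;\prod_{i=1}^r\omega_{\pi(i)}\prod_{\pi(i)=0}p_{\mu_i}\,,
\qquad\omega_0=\rho^s\,,\quad\omega_j=-\gamma\rho^{j-1}\quad(j\ge1)\,.
\end{equation}

\subsection{Bipartite graphs}

Let $G$ be a simple bipartite graph having a perfect matching, with left and right
vertices both numbered from $1$ to $q$. Suppose that the left vertex $1$ lies
on exactly two edges $f_1,f_2$, and let $N_1,N_2$ be the numbers of perfect
matchings containing $f_1$ and $f_2$ respectively. We encode $G$ by numbers,
in the manner of Garey and Johnson \cite{GJ}. Set
\begin{equation}\fl
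K=100(q+1)^2\,,\qquad\xi_i=K+100\,i\,,\qquad\eta_j=3K+100(q+1)j\,.
\end{equation}
The items and bins are the following.
\begin{itemize}
\item A left vertex $i$ of degree $d$ has $d-1$ items of size $\xi_i$, and one
{\it marked} item of size $\xi_i+10$ (of size $\xi_1+11$ when $i=1$).
\item A right vertex $j$ of degree $d$ has $d-1$ items of size $\eta_j$, and one
marked item of size $\eta_j-10$.
\item There are three {\it small} items, of sizes $1$, $1$ and $2$.
\item Each edge $ij$ has a bin of capacity $\xi_i+\eta_j$, except that bin $1$,
the one of $f_1$, has $2$ extra units, and bin $2$, the one of $f_2$, has $1$
extra unit.
\end{itemize}
The total size exceeds the total capacity by $1+4-3=2$, as required, and it
is polynomial in $q$.

Consider a packing. Only small items can be left over. Every capacity is less
than $5K$, while right items are larger than $3K$ and left items are larger
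than $K$. There are as many right items, and as many left items, as bins.
Hence each bin contains exactly one right item, and then exactly one left
item.

Suppose that the bin of $ij$ contains items of the vertices $i'$ and $j'$.
The offsets of the marked items, the small items and the extra units account
for less than $100$, so that $i'+(q+1)j'=i+(q+1)j$. This forces $i'=i$ and
$j'=j$. If only one of these two items were marked, the bin would be
overfilled by at least $8$, or would need at least $10$ units of small items.
So both are marked or none is, and the bins with marked items form a perfect
matching of $G$.

Conversely, given a perfect matching, the unmarked items of a vertex of
degree $d$ can be placed in $(d-1)!$ ways, and all bins but the first two are
then full. If the matching contains $f_1$, bins $1$ and $2$ each lack one
unit. They receive the items of size $1$, in two ways, and the item of size
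$2$ is left over. If it contains $f_2$, bin $2$ is full and bin $1$ lacks two
units. It receives either the item of size $2$ or both items of size $1$.
Substituting into (\ref{v0}), we find that $v_0$ is a nonzero multiple of
\begin{equation}\label{ratio}
(2\omega_2N_1+\omega_1N_2)\,p_2+\omega_0N_2\,p_1^2\,.
\end{equation}
The $\omega_j$ are known and nonzero. Thus $v_0\ne0$, and its line determines
the ratio $N_1:N_2$.

Finally, let $G_0$ be any bipartite graph. We compute a perfect matching $M$
of $G_0$, if there is one, and delete the edges outside $M$ one at a time. The
last graph has exactly one perfect matching. It is therefore enough to find
the factor by which the number of perfect matchings changes when an edge $ij$ is deleted
from the current graph. Replace $ij$ by a path $i,j',i',j$ with two new
vertices, give the left vertex $i'$ the number $1$, and take $f_1=i'j$,
$f_2=i'j'$. Then $N_1$ counts the perfect matchings which used $ij$, and
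$N_2>0$ those which did not. The required factor is $N_2/(N_1+N_2)$, and we
have proved

\begin{proposition}\label{line}
For every $m\ge2$, the problem $\LINE_m$ is $\SP$-hard.
\end{proposition}

Together with (\ref{coord}), this gives part (i) of Theorem \ref{main1}.

\section{Signs and absolute values}\label{signs}

If $w$ has degree $2$ and $u$ has degree $-2$, then $H_u(H_w1)$ is a
coefficient of $\Delta^m$. We shall locate the vector $H_w1$ by means of
linear forms $H_u$ with prescribed kernels. The words $u$ will be built from a
finite list which depends only on $m$, and is part of the algorithm.

\subsection{A dense semigroup}

Let us give the line spanned by $xp_2+yp_1^2$ the coordinate $\zeta=y/x$. The
words of degree $0$ which are invertible on $\Lambda_2$ induce a semigroup
${\cal S}$ of M\"obius transformations of $\zeta$. We denote by
$\bar{\cal S}$ its closure in $PGL_2(\R)$. By Lemma \ref{poly}, $\bar{\cal S}$
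contains every product of the operators (\ref{limits}) which acts invertibly
on $\Lambda_2$. In particular, it contains the maps
\begin{eqnarray}
\Gamma: &\quad\zeta\mapsto\rho\zeta\label{d1}\\
V_{(1)}^jU_{(1)}^j: &\quad\zeta\mapsto{j+2\choose2}\rho^{2j}\zeta\label{d2}\\
V_{(2)}^jU_{(2)}^j: &\quad\zeta\mapsto\zeta/(j+1)\qquad\mbox{($m$ even).}\label{d3}
\end{eqnarray}
To obtain the last two, apply $\partial_{p_1}^jp_1^j$ or
$\partial_{p_2}^jp_2^j$ to $p_2$ and to $p_1^2$, and note that each block
multiplies $\zeta$ by a further factor $\rho$. Also, the matrix of $H_0$ in
the basis $(p_2,p_1^2)$ is
\begin{equation}\label{M}\fl
M_0={1\over2}\mat{cc}{2-m&-m\\ m^2&m^2-4m+2}\,,\qquad
\det M_0={(m-1)(3m-2)\over2}>0\,.
\end{equation}

We claim that $\bar{\cal S}$ contains an elliptic element of infinite order.
For $m=2$ and $m=3$, the ratio $({\rm tr}\,M_0)^2/\det M_0$ is $1/2$ and $1/7$
respectively. It lies between $0$ and $4$ and is not an algebraic integer, so
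that $M_0$ is such an element.

For $m\ge4$, the semigroup $\bar{\cal S}$ contains two dilations whose ratios
are multiplicatively independent and lie on opposite sides of $1$. These
ratios are $3$ and $1/2$ for even $m$. For odd $m$, they are $3\rho^2\ge4/3$
and $\rho^2<1$, which are independent because $\rho$ has a nonzero $2$-adic
valuation. Being closed, $\bar{\cal S}$ then contains all the dilations of
ratio $t>0$. As $2-m<0<m^2-4m+2$, the trace of ${\rm diag}(1,t)M_0$ changes sign
at some $t_0>0$. Near $t_0$, this matrix is elliptic with a continuous and
nonconstant angle, and the claim follows.

Thus $\bar{\cal S}$ contains a conjugate ${\cal K}$ of the rotation group. It
also contains the hyperbolic element $h:\zeta\mapsto3\rho^2\zeta$. By the
Cartan decomposition, $h^{-1}\in{\cal K}h{\cal K}$, so that the semigroup
generated by ${\cal K}$ and $h$ is a group. Since ${\cal K}$ is a maximal
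subgroup of $PSL_2(\R)$, we conclude that
\begin{equation}\label{dense}
\bar{\cal S}\supseteq PSL_2(\R)\,.
\end{equation}

\subsection{Linear forms with approximately prescribed kernel}

We give $\Lambda_2$ the Euclidean norm for which $(a_2,a_1^2)$ is orthonormal,
and define the distance $d$ between two lines as the sine of their angle.

Let $I=[-1,1]$ and $J=[-2,2]$. By (\ref{dense}), there are maps $F_+,F_-$,
inverses of elements of ${\cal S}$, so close to
$\zeta\mapsto2\zeta/3\pm1/2$ that
\begin{equation}\fl
F_\pm(J)\subset J\,,\qquad|F_\pm'|\le3/4\ \mbox{on $J$}\,,\qquad
I\subset F_+(I)\cup F_-(I)\,.
\end{equation}
For the same reason, there are finitely many inverses $T_i$ of elements of
${\cal S}$ such that the $T_i(I)$ cover the projective line. There is also a
word $u_0$ of degree $-2$ such that the kernel of $H_{u_0}$ on $\Lambda_2$ is
a point $\zeta_0$ of $I$: take a suitable word of degree $0$ followed by the
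letter $-2$.

Given a rational point $\theta$ and an integer $r$, we choose successively
$i,\varepsilon_1,\ldots,\varepsilon_r$ so that
\begin{equation}
\theta\in T_iF_{\varepsilon_1}\cdots F_{\varepsilon_r}(I)\,.
\end{equation}
Let $u$ be the concatenation of the words inducing
$T_i^{-1},F_{\varepsilon_1}^{-1},\ldots,F_{\varepsilon_r}^{-1}$, followed by
$u_0$. The kernel of $H_u$ is
$T_iF_{\varepsilon_1}\cdots F_{\varepsilon_r}(\zeta_0)$, which lies within
$O((3/4)^r)$ of $\theta$. Hence:

\begin{lemma}\label{approx}
Given a rational line $\theta$ of $\Lambda_2$ and a rational $\delta>0$, one can
compute a word $u$ of degree $-2$, together with the linear form $H_u$ on
$\Lambda_2$, such that $H_u\ne0$ and $d(\ker H_u,\theta)\le\delta$. The time is
polynomial in the numbers of digits of $\theta$ and $\delta$.
\end{lemma}

\subsection{Locating a line}

Let $v=H_w1$ be the vector of an instance of $\LINE_m$. We may assume that
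$v\ne0$, since the procedures below stop after a prescribed number of steps
and any output is correct when $v=0$. By (\ref{coord}), the coordinates of
$v$ are integers bounded by a known $B=2^{O(n^2)}$. Distinct lines spanned by
such vectors are at distance at least $1/(2B^2)$. It is then enough to locate
the line of $v$ within $1/(10B^2)$, and to recover it by continued fractions.

Suppose first that we have an oracle for problem (ii) of Theorem
\ref{main1}. For each $u$, it gives a closed half-plane bounded by
$\ker H_u$ and containing $v$. The forms $H_{-2}$ and $H_{-1}^2$ confine $v$
to a sector of angle less than $\pi$. By Lemma \ref{approx}, we can find a
form whose kernel cuts the middle third of the current sector, and its sign
reduces the angle by a factor of at least $3/2$. After $O(n^2)$ steps, the
line is located.

Suppose next that we have an oracle for problem (iii). If a word of degree
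$0$ and length $l$ is repeated $r$ times, the coefficient (\ref{coef}) is
raised to the power $r$. For $r\ge l^{1/\epsilon}$, we have
$(rl)^{1-\epsilon}\le r$, so that the $r$th root of the answer approximates the
absolute value of the original coefficient within a factor $2$. For each word
$u$ given by Lemma \ref{approx}, we can thus estimate
\begin{equation}\label{est}
{|H_uv|\over\|H_u\|}=\|v\|\,d(\ker H_u,v)
\end{equation}
within a factor $4$. Assume that the line of $v$ lies in a known ball of
radius $\delta$, which is initially the whole projective line. We construct a
bounded number of forms such that each point of this ball is within
$\delta/32$ of one of their kernels. We select the form for which the estimate of
(\ref{est}) is smallest. Its kernel is within $16\cdot\delta/32=\delta/2$ of
the line of $v$, and again $O(n^2)$ steps suffice. A search of this type was
used for the permanent by Aaronson and Arkhipov \cite{AA}.

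Either oracle therefore solves $\LINE_m$, and Proposition \ref{line}
completes the proof of Theorem \ref{main1}.

\subsection{Positive rules and sampling}

Corollary \ref{cor} now follows by the standard argument, as in \cite{AA}.
By Stockmeyer's theorem \cite{Sto}, any function of $\SP$ can be approximated
within a factor $2$, with exponentially small probability of error, in
randomized polynomial time with an oracle for NP. If $|C_m|$ or $C_m^2$ is
in $\SP$, this solves problem (iii). Hence
$\PSP\subseteq{\rm BPP}^{\rm NP}\subseteq\Sigma_3^p$, and Toda's theorem gives
the collapse.

If we have a sampler, we apply Stockmeyer's theorem to the number of random
strings producing $\alpha$, and to the number of those producing
$(0,m,\ldots,m(n-1))$, for which $C_m=1$. The unknown normalization of
(\ref{prob}) cancels in the ratio. We obtain $|C_m(\alpha)|$ within a constant
factor, and conclude in the same way.

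\section{Vanishing coefficients}\label{zeros}

To make use of a test for vanishing, we need an exact version of Lemma
\ref{approx}.

\begin{lemma}\label{exact}
Let $m=2$ or $m=3$. Given a rational line $\theta$ of $\Lambda_2$, one can
compute in polynomial time a word $u$ of degree $-2$ such that the kernel of
$H_u$ on $\Lambda_2$ is exactly $\theta$.
\end{lemma}

In both cases, we shall produce words which induce, on some projective line,
the five maps
\begin{equation}\label{five}
\zeta\mapsto\zeta+1\,,\quad\zeta-1\,,\quad-1/\zeta\,,\quad4\zeta\,,\quad\zeta/4\,.
\end{equation}
These allow one to send any rational point to a fixed one in polynomial time.
Indeed, the translation by $4c$ is the conjugate of the translation by $c$
under $\zeta\mapsto4\zeta$. Writing an integer $c$ in base $4$, we obtain the
translation by $c$ as a product of $O(\log(2+|c|))$ maps (\ref{five}).
Euclid's algorithm then sends the given point to $0$, and a fixed element of
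$PSL_2(\Z)$ sends $0$ to the target.

\subsection{Hankel determinants}

Let $m=2$. By the last assertion of Lemma \ref{poly}, the maps
(\ref{d1})--(\ref{d3}) belong to ${\cal S}$ itself. They include the
dilations of ratios $-1$, $6$, $1/2$ and $1/3$, hence also the one of ratio
$2$. The matrix (\ref{M}) induces $\zeta\mapsto1-2/\zeta$, so that ${\cal S}$
contains $\psi(\zeta)=1-1/\zeta$. Now, $\psi^2(\zeta)=1/(1-\zeta)$ and
\begin{equation}
\psi(-\psi^2(\zeta))=2-\zeta\,.
\end{equation}
Composing with $\zeta\mapsto-\zeta$ on either side gives $\zeta\pm2$, and
conjugating by a dilation gives $\zeta\pm1$. Finally,
$-1/\zeta=\psi(\zeta)-1$, and we have all the maps (\ref{five}). For $u$, we
take a word sending $\theta$ to $\ker H_{-2}$, followed by the letter $-2$.

\subsection{The Schur expansion of the discriminant}

Let $m=3$. The blocks are no longer equal to their limits, and we rely
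instead on a resonance in degree $3$. In the basis $(a_3,a_1a_2,a_1^3)$,
\begin{equation}\label{jordan}
H_0=\mat{rrr}{1&0&-3\\-3&1&3\\0&0&0}\,.
\end{equation}
So $H_0$ maps $\Lambda_3$ onto the plane $E$ spanned by $a_3$ and $a_1a_2$,
on which it is unipotent. We now use the coordinate $\zeta=y/x$ for the line
spanned by $xa_3+ya_1a_2$. The four words of Table \ref{tab} have degree $0$
and end with the letter $0$, so that they act on $E$. Their matrices are
computed in the Appendix. Let ${\cal G}$ be the semigroup generated by the
corresponding maps $\psi_0,\ldots,\psi_3$.

\begin{table}
\caption{\label{tab}Four words acting on the plane $E$, for $m=3$.}
\begin{indented}
\item[]\begin{tabular}{@{}ll}
\br
Word & Induced map\\
\mr
$(0)$ & $\psi_0(\zeta)=\zeta-3$\\[4pt]
$(-1,1,0,0,-1,2,0,-1,-1,1,0)$ & $\psi_1(\zeta)=-{27\over2}\zeta+{55\over6}$\\[4pt]
$(-1,1,1,0,-2,1,0,0,-1,1,0)$ & $\psi_2(\zeta)=-{2\over27}\zeta-{19\over9}$\\[4pt]
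$(-1,1,0)$ & $\psi_3(\zeta)=-{7\over3}-{4\over3(\zeta-1)}$\\
\br
\end{tabular}
\end{indented}
\end{table}

Let $\Theta$ be the set of those $c$ for which $\zeta\mapsto\zeta+c$ belongs to
${\cal G}$. For all $j\ge0$,
\begin{equation}
\psi_2\psi_0^j\psi_1(\zeta)=\zeta+{18j-226\over81}\,.
\end{equation}
Thus $\Theta$ is an additive subsemigroup of $\Q$ with elements of both
signs. Such a semigroup is a group: if $c$ and $c'$ have opposite signs, then
$ic+i'c'=0$ for some positive integers $i,i'$, and $-c=(i-1)c+i'c'$. In
particular, the translation $\psi_2\psi_1$ has its inverse in ${\cal G}$, and
so has $\psi_1$.

Conjugating by $\psi_1^{\pm1}$, we see that $\Theta$ is a module over
$\Z[{27\over2},{2\over27}]=\Z[{1\over6}]$. Since it contains $-3$, it contains
$\Z[{1\over6}]$. Composing $\psi_3$ with translations on both sides, we find
in ${\cal G}$ the involution $\iota(\zeta)=-4/(3\zeta)$, and then the maps
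\begin{equation}
\iota(\iota(\zeta)+c)={\zeta\over1-3c\zeta/4}\,,\qquad c\in\Z[{\textstyle{1\over6}}]\,.
\end{equation}
So ${\cal G}$ contains the maps induced by all upper and lower unipotent
matrices over the Euclidean ring $\Z[{1\over6}]$. These matrices generate
$SL_2(\Z[{1\over6}])$, and we obtain all the maps (\ref{five}).

It remains to pass from $\Lambda_2$ to $E$ and from $E$ to the scalars. The
word $(1,0)$ maps $\Lambda_2$ bijectively onto $E$, by (\ref{updown}). The
word $(-1,-2)$ sends $xa_3+ya_1a_2$ to $2y$, so that its kernel on $E$ is the
point $\zeta=0$. For $u$, we take $(1,0)$, then a word sending the image of
$\theta$ to $0$, then $(-1,-2)$. This proves Lemma \ref{exact}.

\subsection{Certifying a line}

Let $m=2$ or $m=3$, and let $w$ be an instance of $\LINE_m$, of length $n$.
Guess a line $\theta$ spanned by an integer vector with $O(n^2)$ digits, and
compute the word $u$ of Lemma \ref{exact}. Then
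\begin{equation}
H_w1\in\theta\quad\Longleftrightarrow\quad H_uH_w1=0
\end{equation}
and by (\ref{coef}) the right-hand side is one query to $\ZERO_m$. Reject if
the answer is negative. By (\ref{coord}), at least one guess survives, and
every surviving guess is a correct answer to $\LINE_m$.

The algorithm of section \ref{match} works with any correct answers to its
queries. Using the above procedure as a subroutine, we obtain a
nondeterministic polynomial time machine, with oracle $\ZERO_m$, which has a
surviving branch and outputs the number of perfect matchings on every such
branch. Hence $\PSP\subseteq{\rm NP}^{\ZERO_m}$. If $\ZERO_m$ belongs to the
level $\Sigma_j^p$, Toda's theorem shows that the whole hierarchy is contained
in $\Sigma_{j+1}^p$. This proves Theorem \ref{main2}.

\section{Conclusion}

The coefficients of Hankel hyperdeterminants, on monomials or on Schur
functions, are as hard as the permanent as soon as $m\ge2$. The same is
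true of the amplitudes of the Laughlin states. Unless the polynomial hierarchy
collapses, the admissibility conjecture for $\Delta^2$ cannot be repaired by
further conditions testable in polynomial time, nor by the existence of some
tableau of polynomial size and efficiently checkable shape.

Two limitations should be noted. First, Theorem \ref{main2} is proved only for
$m=2$ and $m=3$. It would follow for any other $m$ from Lemma \ref{exact}, but
we do not know a substitute for the Jordan block (\ref{jordan}). Second, our
results concern the worst case. They do not exclude an efficient
sampling of the occupation numbers with a small error in total variation,
since the configurations used here may carry very little weight.

\appendix

\section{The matrices for $m=3$}

We use the bases $(a_2,a_1^2)$ of $\Lambda_2$, $(a_3,a_1a_2,a_1^3)$ of
$\Lambda_3$, and $(a_4,a_1a_3,a_2^2,a_1^2a_2,a_1^4)$ of $\Lambda_4$. The
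columns of a matrix are the images of the basis vectors, and $H_r|_d$ is the
restriction of $H_r$ to $\Lambda_d$. By (\ref{defH}), $H_rf$ is the
coefficient of $z^r$ in the product of $f(a_j-a_{j-1}/z)$ by
\begin{eqnarray}\fl
A(z)^3=1+3a_1z+3(a_2+a_1^2)z^2+(3a_3+6a_1a_2+a_1^3)z^3\nonumber\\
+3(a_4+2a_1a_3+a_2^2+a_1^2a_2)z^4+\cdots
\end{eqnarray}
This gives (\ref{jordan}) and
\begin{equation}
H_1|_2=\mat{rr}{0&3\\0&0\\-3&-2}\qquad
H_{-1}|_3=\mat{rrr}{-1&-1&-3\\0&2&3}
\end{equation}
\begin{equation}
H_2|_2=\mat{rr}{0&3\\-3&0\\3&3\\-3&-6\\-1&1}\qquad
H_1|_3=\mat{rrr}{0&0&-3\\3&3&3\\-3&-3&-3\\-3&3&6\\0&-2&-3}
\end{equation}
\begin{equation}
H_0|_4=\mat{rrrrr}{1&0&0&0&3\\-3&-2&0&-3&-6\\0&3&1&3&3\\0&0&-3&-2&-3\\0&0&3&2&3}
\end{equation}
\begin{equation}\fl
H_{-1}|_4=\mat{rrrrr}{-1&-1&0&0&3\\0&2&-2&-2&-6\\0&0&3&2&3}\qquad
H_{-2}|_4=\mat{rrrrr}{0&1&0&1&3\\0&0&1&-1&-3}\,.
\end{equation}
As a check, they give $C_3(2,4,5,7)=-45$ and $C_3(3,4,5,6)=105$, as in
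\cite[Appendix D]{DGIL}.

The maps $H_{-1}:E\to\Lambda_2$ and $H_0H_1:\Lambda_2\to E$ have the matrices
\begin{equation}\label{updown}
Y_-=\mat{rr}{-1&-1\\0&2}\qquad Y_+=3\mat{rr}{3&3\\-3&-5}\,.
\end{equation}
The words $(1,0,0,-1)$, $(2,0,-1,-1)$ and $(1,1,0,-2)$ act on $\Lambda_2$ by
\begin{equation}\fl
Y_1=3\mat{rr}{9&11\\-24&-28}\quad
Y_2=3\mat{rr}{34&29\\-2&-16}\quad
Y_3=9\mat{rr}{3&-7\\-9&3}
\end{equation}
respectively. The last three words of Table \ref{tab} therefore act on $E$ by
\begin{eqnarray}
Y_+Y_2Y_1Y_-=324\mat{rr}{6&0\\55&-81}\\
Y_+Y_1Y_3Y_-=972\mat{rr}{-27&0\\57&2}\\
Y_+Y_-=3\mat{rr}{-3&3\\3&-7}
\end{eqnarray}
which induce $\psi_1$, $\psi_2$ and $\psi_3$ on the coordinate $\zeta=y/x$.

\end{document}
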